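\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newenvironment{stmt}[1]{\par\bigskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1.}\ }{\hfill\rule{6pt}{6pt}\par\bigskip}

\begin{document}

\begin{center}
{\large\bf A short proof of exponential decay of correlations\\
for contact Anosov flows and regular Gibbs measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
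\end{center}

{\footnotesize\noindent
{\bf Abstract.} We give a short proof of Stoyanov's theorem that a contact Anosov flow mixes
exponentially for each Gibbs measure having a Pesin set with exponentially small tails, and of the
estimates for transfer operators behind it. The flow need only be $C^2$.\par}

\section{Introduction and Results}

\subsection{Introduction}

Exponential mixing of Gibbs measures for Anosov diffeomorphisms goes back to Sinai, Ruelle and Bowen.
For a flow one must also produce cancellation in the neutral direction. Chernov \cite{Ch} obtained
stretched exponential bounds, and Dolgopyat \cite{D} found the mechanism that gives exponential ones.
His method and its extension in \cite{St0} require $C^1$ or Lipschitz stable holonomies, while those of a
contact Anosov flow in higher dimensions are usually just H\"older. Liverani \cite{L} removed this
requirement for the contact volume.

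Stoyanov \cite{St1} then treated all Gibbs measures that have a Pesin set with exponentially small
tails. They are called regular in the expanded version \cite{St2}, and criteria for regularity are given
in \cite{GS}. Later Tsujii and Zhang \cite{TZ} dealt with all Gibbs measures of $C^\infty$ mixing Anosov
flows in dimension three. For contact flows, two recent preprints drop the condition on the measure.
Stoyanov \cite{St3} adds further constructions to those of \cite{St2}. Wu \cite[Theorem C]{W} treats
$C^\infty$ flows, using polynomial approximation on many scales and an entropy argument. All these
proofs are long.

Here we give a short and complete proof of the theorem of \cite{St1}. We keep a weak form of its
assumption on the measure, and claim nothing about measures that do not satisfy it. There are three
simplifications.

(a) The size of a cylinder is taken to be the oscillation of the temporal distance on it. Unlike the
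diameter, this does not depend on the choice of an unstable leaf. The distortion theory for diameters of
cylinders is therefore not needed.

(b) Between two visits to a Pesin set the temporal distance is close to a bilinear form. We get this from
one variation of constants formula in ordinary charts, with no Lyapunov charts or intermediate
invariant manifolds.

(c) The contraction operators and their invariant cones are replaced by the single recursion
(\ref{eq:H}), whose terms need no regularity. Cancellations are counted as successes in a sequence of
trials.

Several ideas are borrowed. Majorants and the cancellation between inverse branches come from \cite{D}.
Lemma 7.1 is a weak form of Liverani's refinement \cite[Lemma B.7]{L} of a formula of Katok and Burns
\cite{KB} (compare \cite[Lemma 2.3]{W}), and we include its proof. From \cite{St1} we take the use of
orbit segments with both ends in a Pesin set, the application of Liverani's formula at the middle of such
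a segment, and the bound on a majorant by a product of gains along an orbit. Point-dependent scales and
recurrence to a good set also appear in \cite{TZ}. Oscillation on symbolic rectangles and the counting of
favourable scales along a path are used in \cite{W}; see also \cite{DJ}.

Sects.~2 and 3 list the classical facts we use and state the assumption on the measure. In Sect.~4 we
state the Main Lemma and deduce that `good' cylinders are frequent. Sect.~5 contains the cancellation
argument, and the theorems are derived in Sect.~6. The Main Lemma, the only step that uses the contact
form, is proved in Sect.~7.

\subsection{Statement of results}

Throughout, $\phi_t$ is a $C^2$ Anosov flow on a closed connected Riemannian manifold $M$ that preserves
a $C^2$ contact form $\omega$, and $\varphi=\phi_1$. Call an ergodic invariant probability measure $\m$
{\it regular} if it has a Pesin set $P$ (see Sect.~3) such that, for some $C,c>0$,
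\begin{equation}\label{eq:tail}
\m\big\{z:\ \#\{0\le j<n:\varphi^j z\notin P\}\ge\delta_0 n\big\}\le Ce^{-cn},\qquad n\ge1 .
\end{equation}
The constant $\delta_0>0$ depends only on the flow and is defined in Sect.~3. A Pesin set with
exponentially small tails in the sense of \cite{St1} satisfies (\ref{eq:tail}) with every positive number
in place of $\delta_0$. So the following contains \cite[Theorem 1.1]{St1}, where the flow is $C^5$.

\begin{stmt}{Theorem 1.1}
Suppose that the Gibbs measure $\m$ of a H\"older function $F:M\to\R$ is regular. Then for each
$\alpha>0$ there are $C,c>0$ such that, for all $A,B\in C^\alpha(M)$ and $t\ge0$,
\[
\Big|\int A\cdot(B\circ\phi_t)\,d\m-\int A\,d\m\int B\,d\m\Big|\le Ce^{-ct}\|A\|_\alpha\|B\|_\alpha .
\]
\end{stmt}

Fix a pseudo-Markov family as in Sect.~2, with one-sided shift $\sigma:\Sigma^+\to\Sigma^+$ and return
time $\tau$. For $0<\theta<1$ let $d_\theta(y,y')=\theta^n$, where $n$ is the length of the longest common
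initial word of $y$ and $y'$. Let $\ff_\theta$ be the space of $d_\theta$-Lipschitz functions on
$\Sigma^+$. Write $\|h\|_0$ for the supremum norm and $|h|_\theta$ for the Lipschitz constant, and put
$\|h\|_\theta=\|h\|_0+|h|_\theta$ and $\|h\|_{\theta,b}=\|h\|_0+|h|_\theta/|b|$. The Ruelle operator of $g$
is $L_gh(y)=\sum_{\sigma y'=y}e^{g(y')}h(y')$. For real $f\in\ff_\theta$, let $P_f$ be the number for which
$f-P_f\tau$ has pressure zero, and let $\m_f$ be the associated flow-invariant measure
(\ref{eq:susp}). The next result is the spectral estimate \cite[Theorem 1.3]{St1}.

\begin{stmt}{Theorem 1.2}
Let $\theta\in(0,1)$ be such that $\tau\in\ff_\theta$, and let $f\in\ff_\theta$ be real with $\m_f$
regular. Then there are $a_0,b_0,D_0,C,c>0$ such that
\[
\|L^n_{f-(P_f+a+\ii b)\tau}h\|_{\theta,b}\le Ce^{-cn}\|h\|_{\theta,b}
\]
whenever $|a|\le a_0$, $|b|\ge b_0$, $n\ge D_0\log|b|$ and $h\in\ff_\theta$.
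\end{stmt}

\section{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line. They depend only on fixed
data (the flow, the Markov family, $P$, $f$, $\theta$, $\alpha$), and never on $a$ or $b$.

The bundles $E^s,E^u$ are H\"older continuous, and the strong stable and unstable manifolds are
uniformly $C^2$ (see \cite{KH}, \cite{HPS}). Fix charts $e^s_z$ and $e^u_z$ for $W^s_\loc(z)$ and
$W^u_\loc(z)$, defined on balls of a fixed radius in $E^s(z)$ and $E^u(z)$. We take them uniformly
bounded in $C^2$, with value $z$ and derivative the identity at $0$.

The flow preserves a volume, so it is transitive, and we may normalize $\omega$ to equal $1$ on its
generator. By invariance, $\omega$ vanishes on $E^s\oplus E^u$, and $d\omega$ vanishes on $E^s\times E^s$
and on $E^u\times E^u$. Hence $\la\xi,\eta\ra=d\omega(\xi,\eta)$ is an invariant non-degenerate pairing
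of $\xi\in E^s(z)$ with $\eta\in E^u(z)$. We give $E^s$ the norm dual to that of $E^u$. It is uniformly
equivalent to the Riemannian norm.

As in \cite[Sect.~2]{St1}, fix a pseudo-Markov family of small size, that is, a Markov family whose
rectangles are unions of pieces of strong stable manifolds. We assume, as is done there, that its
transition matrix is aperiodic and that $\tau\le1$. Write points of the two-sided shift space $\Sigma$
as $\bx=(x,y)$, with {\it past} $x=\ldots x_{-2}x_{-1}$ and {\it future} $y=y_0y_1\ldots\in\Sigma^+$. The
letters $u,v,w$ denote finite words, of which $u,v$ may be empty. We write $|w|$ for the length of $w$ and
$[w]\subset\Sigma^+$ for its cylinder. All concatenations are understood to be admissible. The coding map
$\pi:\Sigma\to M$ has the following properties (\cite{B}, \cite{Ra}).

\medskip
(M1) The maps $\pi$ and $\tau>0$ are H\"older, $\tau$ depends only on the future, and
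$\pi(\sigma\bx)=\phi_{\tau(\bx)}\pi(\bx)$.

(M2) Fix $(x,y)$. The points $\pi(x',y)$ form a subset of $W^s_\loc(\pi(x,y))$, called a {\it stable
leaf}. The points $\pi(x,y')$ with $y'_0=y_0$, after a short slide along the flow, form a subset of
$W^u_\loc(\pi(x,y))$, called an {\it unstable leaf}. Each leaf contains a ball of a fixed radius in its
manifold. (The rectangles have non-empty interiors, and local holonomies are uniformly continuous.)
\medskip

Let $\tau_n$, $n\in\Z$, be the Birkhoff sums: $\tau_0=0$ and $\tau_{n+1}=\tau_n+\tau\circ\sigma^n$.
Given a real $f\in\ff_\theta$, let $\mathsf h\in\ff_\theta$ be a positive fixed function of
$L_{f-P_f\tau}$. Put
\[
p=e^{f-P_f\tau}\,\frac{\mathsf h}{\mathsf h\circ\sigma},\qquad \mm=L_{\log p},\qquad
\mm_sh=\mm(e^{s\tau}h).
\]
Then $\mm1=1$, and $\mm^*\nu=\nu$ for a unique $\sigma$-invariant probability measure $\nu$. Let $\mu$ be
its invariant extension to $\Sigma$, let $\bar\tau=\int\tau\,d\nu$, and define $\m_f$ by
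\begin{equation}\label{eq:susp}
\int A\,d\m_f=\frac1{\bar\tau}\int_\Sigma\int_0^{\tau(\bx)}A(\phi_t\pi\bx)\,dt\,d\mu(\bx).
\end{equation}
The Gibbs measure of a H\"older function on $M$ is $\m_f$ for some $\theta$ and $f\in\ff_\theta$
(\cite{BR}, \cite{PP}). We use three standard facts from \cite[Chapters 2--4]{PP}.

\medskip
(R1) $\|\mm^nh-\int h\,d\nu\|_\theta\le Ce^{-cn}\|h\|_\theta$. For small complex $s$, the spectrum of
$\mm_s$ on $\ff_\theta$ consists of a simple eigenvalue $1+\bar\tau s+O(s^2)$ and a part contained in a
fixed disc of radius less than $1$.

(R2) For each $N$ there is $p_N>0$ such that $\nu[wv]\ge p_N\,\nu[w]$ whenever $|v|=N$.

(R3) For real $b$, the spectral radius of $\mm_{\ii b}$ on $\ff_\theta$ is less than $1$, unless
$e^{\ii b\tau}g=\zeta\,g\circ\sigma$ for some $g\in\ff_\theta$ and some constant $\zeta$ with
$|g|=|\zeta|=1$.

\section{Lyapunov exponents and Pesin sets}

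Let $\chi=\chi_1<\chi_2<\cdots$ be the positive Lyapunov exponents of $\m$, and let
$E^u=\bigoplus_lE_l$ be the Oseledets splitting over an invariant set $\LL$ of full measure. An
{\it $\ep$-regularity function} is a measurable function $R:\LL\to[1,\infty)$ such that
$e^{-\ep}\le R(\varphi z)/R(z)\le e^\ep$, the projections $E^u(z)\to E_l(z)$ have norms at most $CR(z)$,
and
\begin{equation}\label{eq:reg}
R(z)^{-1}e^{(\chi_l-\ep)n}\|\eta\|\le\|d\varphi^n\eta\|\le R(z)e^{(\chi_l+\ep)n}\|\eta\|,
\qquad \eta\in E_l(z),\ n\ge0 .
\end{equation}
These are the conventions of \cite[Sect.~3]{St1}, where the bound on projections is expressed through
angles. A {\it Pesin set} is a measurable subset of $\LL$ on which $R$ is bounded. As in \cite{St1}, the
number $\ep>0$ is small. What we need is
\begin{equation}\label{eq:ep}
10\ep\le\vartheta\chi,\qquad 2\ep\le\chi_2-\chi_1 .
\end{equation}
Here $\vartheta\in(0,1]$ is any exponent for which Lemma 7.1 holds, and the second condition is void if
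there is only one positive exponent. Both conditions follow from those imposed in
\cite[(3.1) and Sect.~8.1]{St1}.

For $z\in M$ and an integer $T\ge0$, set
\[
\lambda_T(z)=\big\|d\varphi^{-T}|_{E^u(\varphi^Tz)}\big\|,\qquad G=\max_M\|d\varphi|_{E^u}\|>1 .
\]
Then $G^{-T}\le\lambda_T\le Ce^{-cT}$ and $\lambda_T\le G\lambda_{T+1}$. Fix an integer $N_0$ with
$\lambda_T<1/G$ on $M$ for all $T\ge N_0$. The constant in (\ref{eq:tail}) is $\delta_0=1/(8N_0)$.

\section{Non-integrability on cylinders}

\subsection{The temporal distance and the Main Lemma}

For futures $y,y'$ with $y_0=y_0'$ and pasts $x,x'$, put
\[
\Phi_x(y,y')=\sum_{k\ge1}\big[\tau(x_{-k}\ldots x_{-1}y)-\tau(x_{-k}\ldots x_{-1}y')\big],\qquad
\Delta(x,x';y,y')=\Phi_x(y,y')-\Phi_{x'}(y,y').
\]
If $y,y'\in[w]$, then $|\Phi_x(y,y')|\le|\tau|_\theta\,\theta^{|w|}/(1-\theta)$. Directly from the
definition,
\begin{equation}\label{eq:coc}
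\Phi_{xu}(y,y')=\tau_{|u|}(uy)-\tau_{|u|}(uy')+\Phi_x(uy,uy'),
\end{equation}
and hence $\Delta(xu,x'u;y,y')=\Delta(x,x';uy,uy')$. The sliding times in (M2) also obey (\ref{eq:coc}),
and they tend to $0$ as $y'\to y$. So they are given by $\Phi$: the unstable leaf through $\pi(x,y)$
consists of the points $\phi_{\Phi_x(y,y')}\pi(x,y')$. Thus $\Delta$ is the usual {\it temporal
distance}. It is additive in each pair of variables; for instance
$\Delta(x,x';y,y'')=\Delta(x,x';y,y')+\Delta(x,x';y',y'')$. Define
\[
D(w)=\max\big\{|\Delta(x,x';y,y')|:\ y,y'\in[w],\ x,x'\text{ arbitrary pasts}\big\}\le C\theta^{|w|}.
\]
Given $\bx\in\Sigma$ and $t\in\R$, let $n(t)$ be the integer with
$\tau_{n(t)}(\bx)\le t<\tau_{n(t)+1}(\bx)$. Since $\tau\le1$, we have $n(t+1)\ge n(t)+1$.

\begin{stmt}{Lemma 4.1 (Main Lemma)}
For each Pesin set $P$ there are integers $n_0,T_0$ and constants $C_0\ge1$, $\theta_0\in(0,1)$ with the
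following property. Let $z=\phi_t\pi(\bx)$, let $T\ge T_0$ be an integer, and suppose that $z\in P$ and
$\varphi^Tz\in P$. Let $w$ be the word at positions $n(t)-n_0,\ldots,n(t+T)+n_0$ of $\bx$. Then
\[
D(w)\ge\lambda_T(z)/C_0,\qquad\text{and}\qquad
D(uwv)\le C_0\,\theta_0^{|u|+|v|}\lambda_T(z)\quad\text{for all }u,v .
\]
\end{stmt}

The proof is in Sect.~7.

\subsection{Good words}

From here to the end of Sect.~5 we assume that $\m=\m_f$ and $P$ satisfy (\ref{eq:tail}), that
$\theta\ge\theta_0$, and that $|b|\ge b_0$, where $b_0$ is a large constant. Put
\[
K=1+|\log p|_\theta+|\tau|_\theta,\qquad \rho_0=\frac{1-\theta}2,\qquad \kappa=\frac{\rho_0}{2C_0^2G},
\]
and define the size of a word at frequency $b$ by
\[
\rho(w)=K\theta^{|w|}+|b|\,\sup_{u,v}\,\theta^{-|u|-|v|}D(uwv).
\]
By construction,
\begin{equation}\label{eq:rho}
K\theta^{|w|}+|b|D(w)\le\rho(w),\qquad \rho(uwv)\le\theta^{|u|+|v|}\rho(w).
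\end{equation}
Call $w$ {\it good} if $\rho(w)\le\rho_0$ and $|b|D(w)\ge\kappa$. For $y\in\Sigma^+$, let $J(y)$ be the set
of those $j$ for which $y_i\ldots y_{j-1}$ is good for some $0\le i<j$.

\begin{stmt}{Lemma 4.2}
There are $c_1,C,c>0$ such that, for all $n\ge C\log|b|$,
\[
\nu\big\{y:\ \#(J(y)\cap[1,n])<c_1n\big\}\le Ce^{-cn}.
\]
\end{stmt}

\begin{pf}
Set $\lambda_*=\rho_0/(2C_0|b|)$, and let $T(z)$ be the least $T$ with $\lambda_T(z)\le\lambda_*$. Then
\[
\lambda_*/G\le\lambda_{T(z)}(z)\le\lambda_*,\qquad c\log|b|\le T(z)\le C\log|b| .
\]
If $z$ and $\varphi^{T(z)}z$ lie in $P$, then the word $w$ in Lemma 4.1 is good. Indeed,
$|b|D(w)\ge\kappa$, and $\rho(w)\le K\theta^{T(z)}+\rho_0/2\le\rho_0$ because $b_0$ is large.

Let $z=\phi_t\pi(x,y)$ with $0\le t<\tau(y)$. Put $z_i=\varphi^iz$ and $j(i)=i+T(z_i)$. If $i<i'$ and
$j(i)=j(i')$, then submultiplicativity gives $\lambda_*/G\le\lambda_{i'-i}(z_i)\,\lambda_*$, so
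$i'-i<N_0$. Thus $i\mapsto j(i)$ is at most $N_0$-to-one.

Let $n\ge C\log|b|$ with $C$ large, so that $n\ge8n_0$ and $j(i)<n$ for all $i\le n/2$. Suppose that $z$
is not in the set in (\ref{eq:tail}). Then $z_i\in P$ for at least $n/4$ indices $i\in[n_0,n/2]$. These
give at least $2\delta_0n$ different values $j=j(i)$, and $z_j\in P$ for at least $\delta_0n$ of them. Each
such $j$ yields a good subword of $y$ whose last position is $n(t+j)+n_0$. These positions are distinct
and less than $C_1n$, for some constant $C_1$.

Consequently, if $\#(J(y)\cap[1,C_1n])<\delta_0n$, then $\phi_t\pi(x,y)$ lies in the set in
(\ref{eq:tail}) for all $x$ and all $t\in[0,\tau(y))$. By (\ref{eq:susp}), such $y$ have $\nu$-measure at
most $Ce^{-cn}$. Rescaling $n$ gives the lemma.
\end{pf}

\section{Contraction of majorants}

\subsection{Choice of constants, definition of the majorants}

Put $\gamma=\kappa/14$. Fix, in this order, $C_2\ge1/(1-\theta)$, an integer $N$ and $\beta>0$ such that
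\begin{equation}\label{eq:const}
2+C_2e^{-\rho_0}\le C_2e^{-\rho_0/2},\qquad 2C_2\theta^N\le\gamma,\qquad
1-\beta\ge e^{-\rho_0},\qquad 2N\beta\le\gamma^2(\min p)^N .
\end{equation}
None of them depends on $b$. For $|a|\le1$, let $q=p\,e^{a\tau-|a|}$, so that $0<q\le p$, and let
\[
\TT h(y)=e^{-|a|}\mm_{a+\ii b}h(y)=\sum_{|u|=1}q(uy)e^{\ii b\tau(uy)}h(uy).
\]
Fix $h$ with $\|h\|_{\theta,b}\le1$, put $h_n=\TT^nh$, and define
\begin{equation}\label{eq:H}
H_0=b^2,\qquad H_{n+1}=\max\big\{|h_{n+1}|^2,\ (1-\beta)\mm H_n\big\}.
\end{equation}
Then $H_n>0$ and $|h_n|^2\le H_n$. By the Cauchy--Schwarz inequality $|h_{n+1}|^2\le\mm H_n$, so
\begin{equation}\label{eq:sand}
(1-\beta)\mm H_n\le H_{n+1}\le\mm H_n .
\end{equation}
Let $W_n=\{y:H_n(y)=(1-\beta)\mm H_{n-1}(y)\}$. This is the set where the $n$-th step gains.

\subsection{Main properties of the majorants}

\begin{stmt}{Lemma 5.1}
If $\rho(w)\le\rho_0$ and $y,y'\in[w]$, then for every past $x$ and every $n\ge0$,
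\[
\big|h_n(y)-e^{\ii b\Phi_x(y,y')}h_n(y')\big|\le C_2\,\rho(w)\,H_n(y)^{1/2}.
\]
\end{stmt}

\begin{pf}
For $n=0$ the left side is at most $|b|\theta^{|w|}+|b\,\Phi_x(y,y')|\le|b|K\theta^{|w|}/(1-\theta)$, as
required. Assume the statement for $n$. For each letter $u$ that can precede $w$, choose a past $x^u$ that
can precede $u$, and put
\[
\zeta_u=\log\frac{q(uy')}{q(uy)}+\ii b\,\Delta(x,x^uu;y,y').
\]
By (\ref{eq:rho}), $|\zeta_u|\le\rho(w)\le\rho_0<1/2$. By (\ref{eq:coc}),
\[
h_{n+1}(y)-e^{\ii b\Phi_x(y,y')}h_{n+1}(y')=\sum_uq(uy)e^{\ii b\tau(uy)}
\Big[h_n(uy)-e^{\zeta_u}e^{\ii b\Phi_{x^u}(uy,uy')}h_n(uy')\Big].
\]
Apply the inductive hypothesis to $uw$. As $\theta e^{\rho_0}\le e^{-\rho_0}$, the bracket has modulus at
most
\[
|1-e^{\zeta_u}|\,|h_n(uy)|+e^{\rho_0}C_2\,\theta\rho(w)H_n(uy)^{1/2}
\le(2+C_2e^{-\rho_0})\,\rho(w)H_n(uy)^{1/2}.
\]
Also $\sum_uq(uy)H_n(uy)^{1/2}\le(\mm H_n(y))^{1/2}\le e^{\rho_0/2}H_{n+1}(y)^{1/2}$. The first
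inequality in (\ref{eq:const}) completes the induction.
\end{pf}

\begin{stmt}{Lemma 5.2}
If $w$ is good and $n\ge N$, then there is a word $v$ of length $N$ with
$\emptyset\ne[wv]\subset W_n$.
\end{stmt}

\begin{pf}
Write $g=h_{n-N}$ and $H=H_{n-N}$, and let $y\notin W_n$. By (\ref{eq:H}) and (\ref{eq:sand}),
\[
|h_n(y)|^2=H_n(y)\ge(1-N\beta)\,\mm^NH(y).
\]
We have $h_n(y)=\sum_{|u|=N}p_uZ_u$. Here the weights $p_u=\prod_{k<N}p(\sigma^k(uy))$ add up to $1$, and
$Z_u$ is $e^{\ii b\tau_N(uy)}g(uy)$ times a number in $(0,1]$. In particular $|Z_u|^2\le H(uy)$. The
variance identity gives
\[
\sum_up_u\Big[\big(H(uy)-|Z_u|^2\big)+|Z_u-h_n(y)|^2\Big]=\mm^NH(y)-|h_n(y)|^2\le2N\beta\,|h_n(y)|^2 .
\]
By (\ref{eq:const}), each bracket is at most $\gamma^2|h_n(y)|^2$. So for every $u$,
\begin{equation}\label{eq:align}
|Z_u-h_n(y)|\le\gamma|h_n(y)|,\qquad H(uy)\le|Z_u|^2+\gamma^2|h_n(y)|^2\le4|g(uy)|^2 .
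\end{equation}

Write $Z\sim Z'$ if $Z,Z'$ are non-zero complex numbers making an angle of at most $2\gamma$. This holds
when $Z\ne0$ and $|Z-Z'|\le\gamma|Z|$. Let $y,y'\in[w]\setminus W_n$, and write an arbitrary past as $xu$
with $|u|=N$. Then
\[
h_n(y)\ \sim\ e^{\ii b\tau_N(uy)}g(uy)\ \sim\ e^{\ii b\tau_N(uy)+\ii b\Phi_x(uy,uy')}g(uy')
\ \sim\ e^{\ii b\Phi_{xu}(y,y')}h_n(y').
\]
The first relation is (\ref{eq:align}). The second is Lemma 5.1, since
$C_2\rho(uw)H(uy)^{1/2}\le2C_2\theta^N|g(uy)|\le\gamma|g(uy)|$. The third is (\ref{eq:align}) at $y'$,
combined with (\ref{eq:coc}). Comparing two arbitrary pasts $x,x'$, we find that $b\Delta(x,x';y,y')$ is
within $12\gamma$ of $2\pi\Z$. Its modulus is at most $\rho_0<1$, so it is at most $12\gamma$.

Now take a quadruple at which $D(w)$ is attained. Its two futures lie in cylinders $[wv]$ and $[wv']$ with
$|v|=|v'|=N$. If both cylinders contained points outside $W_n$, additivity of $\Delta$ would give
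\[
\kappa\le|b|D(w)\le|b|D(wv)+12\gamma+|b|D(wv')\le12\gamma+2\theta^N\le13\gamma ,
\]
which is false.
\end{pf}

\subsection{The $L^2$ estimate}

\begin{stmt}{Lemma 5.3}
We have $\int|h_n|^2\,d\nu\le Cb^2e^{-cn}$ for all $n\ge C\log|b|$.
\end{stmt}

\begin{pf}
By (\ref{eq:sand}), $H_k\le(1-\beta1_{W_k})\mm H_{k-1}$. Since
$g\cdot\mm^kH=\mm^k((g\circ\sigma^k)H)$ for any functions $g,H$, iteration gives
$H_n\le b^2\mm^n\prod_{k=1}^n(1-\beta1_{W_k}\circ\sigma^k)$. We integrate, discard the factors with $k<N$
and use the invariance of $\nu$ to obtain
\begin{equation}\label{eq:prod}
\int H_{n+N}\,d\nu\le b^2\int(1-\beta)^{V(y)}d\nu(y),\qquad
V(y)=\#\{0\le i\le n:\ \sigma^iy\in W_{i+N}\}.
\end{equation}

Read $y$ from left to right. Let $j_1=\min J(y)$ and $j_{l+1}=\min\,(J(y)\cap[j_l+N,\infty))$, with
$\min\emptyset=\infty$. If $j_l<\infty$, let $i_l\ge0$ be the least index for which
$w_l=y_{i_l}\ldots y_{j_l-1}$ is good. The indices $i_l$ are distinct: if $w$ is good and $|v|\ge N$, then
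$|b|D(wv)\le\theta^N<\kappa$, so $wv$ is not good.

Fix one choice of $v$ for each pair $(w,n)$ in Lemma 5.2, and let $v_l$ be the choice for $(w_l,i_l+N)$.
Say that the $l$-th trial {\it succeeds} if $y_{j_l}\ldots y_{j_l+N-1}=v_l$. In that case
$\sigma^{i_l}y\in W_{i_l+N}$. The event $\{j_l=j\}$ is determined by $y_0\ldots y_{j-1}$, and on this event
so are $v_l$ and the outcomes of all earlier trials. Given these symbols, the $l$-th trial succeeds with
probability at least $p_N$, by (R2). If $S_k$ is the number of successes in the first $k$ trials, it
follows by induction that
\[
\int_{\{j_k<\infty\}}(1-\beta)^{S_k}\,d\nu\le(1-\beta p_N)^k .
\]
Take $k=\lfloor c_1n/N\rfloor$. Outside the set in Lemma 4.2 we have $j_k\le n$, and so $V\ge S_k$. The
integral on the right of (\ref{eq:prod}) is therefore at most $(1-\beta p_N)^k+Ce^{-cn}$.
\end{pf}

\section{Proofs of the Main Results}

\begin{pf}[Proof of Theorem 1.2]
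We have $|\TT^nh|\le\mm^n|h|$. Comparing the sums defining $\TT^nh(y)$ and $\TT^nh(y')$ term by term gives
the usual inequality
\begin{equation}\label{eq:LY}
|\TT^nh|_\theta\le\theta^n|h|_\theta+C|b|\,\|h\|_0,\qquad |a|\le1\le|b|,\ n\ge0 .
\end{equation}
Let $\|h\|_{\theta,b}\le1$, so that $\|\TT^nh\|_\theta\le C|b|$ for all $n$. If $\theta\ge\theta_0$, then
(R1) and Lemma 5.3 give, for $n\ge C\log|b|$,
\[
\|\TT^{2n}h\|_0\le\big\|\mm^n|\TT^nh|\big\|_0\le\int|\TT^nh|\,d\nu+C|b|e^{-cn}\le C|b|e^{-cn}.
\]
If $\theta<\theta_0$, the same bound holds, because $f,\tau\in\ff_{\theta_0}$ and
$\|h\|_{\theta_0,b}\le1$. Applying (\ref{eq:LY}) to $\TT^{2n}h$, we get
$\|\TT^kh\|_{\theta,b}\le C\theta^n+C|b|e^{-cn}$ for all $k\ge3n$. Hence there are $D_0,c_2>0$ with
$\|\TT^kh\|_{\theta,b}\le Ce^{-c_2k}$ for $k\ge D_0\log|b|$.

Take $a_0=\min\{1,c_2/2\}$. Then $\mm_{a+\ii b}=e^{|a|}\TT$ satisfies the required estimate for
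$|a|\le a_0$. Finally, $L_{f-(P_f+s)\tau}$ is conjugate to $\mm_{-s}$ by multiplication by $\mathsf h$.
This multiplication and its inverse are bounded in $\|\cdot\|_{\theta,b}$, uniformly in $|b|\ge1$.
\end{pf}

The passage to correlations is the Laplace transform argument of \cite{Po} and \cite{D}. We give it in
full, in a form that needs no extra smoothness.

\begin{pf}[Proof of Theorem 1.1]
We may assume that $\alpha\le1$, $\|A\|_\alpha,\|B\|_\alpha\le1$ and $t>2$. For each letter $y_0$ fix a
past $x(y_0)$, and put $\bar\pi(y)=\pi(x(y_0),y)$. Take $\theta$ so close to $1$ that $\m=\m_f$ with
$f,\tau\in\ff_\theta$, and that $d(\bar\pi y,\bar\pi y')^\alpha\le Cd_\theta(y,y')$.

\smallskip
{\it The resolvent.} The exception in (R3) cannot occur for $b\ne0$. It would give
$\mm_{\ii kb}\,g^k=\zeta^kg^k$ for all integers $k$, contrary to Theorem 1.2. Use this and compactness for
bounded $b\neq 0$, (R1) near $s=0$, and Theorem 1.2 with (\ref{eq:LY}) for large $|b|$. We obtain $a_1>0$
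such that $Q(s)=(I-\mm_s)^{-1}$ is holomorphic near the strip $|\mathrm{Re}\,s|\le a_1$, except for a
simple pole at $0$ with residue $h\mapsto-\bar\tau^{-1}\int h\,d\nu$. In the strip,
$\|Q(a+\ii b)\|_\theta\le|b|^{C}$ for large $|b|$.

\smallskip
{\it Smoothing.} Let $S>0$ be a parameter, and let $\psi$ be a smooth probability density supported in
$[0,1]$. Define
\[
\tilde A(y,r)=\Big(\int_{r-\tau(y)}^r\psi\Big)\int A\big(\phi_{r+S+e^{-S}r'}\,\bar\pi y\big)\psi(r')\,dr',
\qquad
A^\sharp(\bx,r)=\sum_{n\in\Z}\tilde A\big(\sigma^n\bx,\,r-\tau_n(\bx)\big),
\]
where $\tilde A$ is regarded as a function on $\Sigma\times\R$ that ignores the past. Define $\tilde B$ and
$B^\sharp$ likewise. In the sum, the first factors are non-negative and add up to $1$. Since $\bar\pi(y)$
and $\pi(x,y)$ lie on the same stable leaf, it follows that
\[
|A^\sharp(\bx,r)-A(\phi_{r+S}\pi\bx)|\le Ce^{-cS}.
\]
The function $\tilde A$ vanishes unless $0\le r\le2$, and
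$\|\partial_r^j\tilde A(\cdot,r)\|_\theta\le C(j)e^{C(j)S}$ for every $j$. Put
$A_s=\int e^{sr}\tilde A(\cdot,r)\,dr$. Integration by parts gives
$\|A_s\|_\theta\le C(j)e^{C(j)S}(1+|s|)^{-j}$ in the strip, and the same holds for $B_s$.

Unfolding the sums by the invariance of $\mu$, and using (\ref{eq:susp}) and the invariance of $\m$ under
$\phi_S$, we get $\int A_0\,d\nu=\bar\tau\int A\,d\m+O(e^{-cS})$, the same for $B$, and
\[
\bar\tau\int A\cdot(B\circ\phi_t)\,d\m=I(t)+O(e^{-cS}),\qquad
I(t)=\sum_{n\ge0}\iint\tilde A(y,r)\,\tilde B\big(\sigma^ny,\,r+t-\tau_n(y)\big)\,dr\,d\nu .
\]
The terms with $n<0$ are absent because $t>2$.

\smallskip
{\it Moving the contour.} As a function on $\R$, $I$ is continuous and bounded, and it vanishes on
$(-\infty,-2]$. For $-a_1\le\mathrm{Re}\,s<0$,
\[
\int e^{st}I(t)\,dt=\sum_{n\ge0}\int A_{-s}\,(B_s\circ\sigma^n)\,e^{s\tau_n}\,d\nu
=\int B_s\cdot Q(s)A_{-s}\,d\nu .
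\]
In the strip, away from $0$, the right side is $O(e^{CS}(1+|s|)^{-2})$. Invert the transform on
$\mathrm{Re}\,s=-a_1$ and move the line of integration to $\mathrm{Re}\,s=a_1$. This gives
\[
I(t)=\bar\tau^{-1}\int A_0\,d\nu\int B_0\,d\nu+O(e^{CS-a_1t}).
\]
So the correlation is $O(e^{-cS}+e^{CS-a_1t})$, and we take $S=a_1t/(2C)$.
\end{pf}

\section{Temporal distance between two visits to a Pesin set}

It remains to prove Lemma 4.1. Constants in this section depend only on the flow, the Markov family and
the Pesin set.

\subsection{Small quadrilaterals}

\begin{stmt}{Lemma 7.1}
There is $\vartheta\in(0,1]$ with the following property. Let $\xi\in E^s(z)$ and $\eta\in E^u(z)$ have
norms at most $r$, and put $z^s=e^s_z(\xi)$, $z^u=e^u_z(\eta)$. Suppose that $z'=e^u_{z^s}(\eta')$ and
$z''=e^s_{z^u}(\xi')$ satisfy $z''=\phi_\Delta(z')$, where $r$, $\|\xi'\|$, $\|\eta'\|$ and $|\Delta|$ are
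below a small fixed constant. Then $\Delta=\la\xi,\eta\ra+O(r^{2+\vartheta})$.
\end{stmt}

\begin{pf}
Let $\vartheta$ be a H\"older exponent of $E^s$ and $E^u$, and work in a chart of $M$ centred at $z$. By
uniform transversality, $\xi'$, $\eta'$ and $\Delta$ are $O(r)$. Let $\Gamma$ be the loop
$z\to z^u\to z''\to z'\to z^s\to z$. It follows the flow from $z''$ to $z'$, and its other four sides are
images of radial segments under the charts $e^u$, $e^s$. The form $\omega$ vanishes on these four sides, so
$\oint_\Gamma\omega=-\Delta$.

Subtracting the constant form $\omega_z$ does not change the integral, and $\omega-\omega_z=O(r)$ on
$\Gamma$. Hence $\Delta=O(r^2)$, and so $\eta+\xi'=\xi+\eta'+O(r^2)$. The vectors $\xi'$ and $\eta'$ are
within $O(r^{1+\vartheta})$ of $E^s(z)$ and $E^u(z)$, respectively. Therefore $\xi'-\xi$ and $\eta'-\eta$
are $O(r^{1+\vartheta})$. The four sides, parametrized by $[0,1]$, are thus $O(r^{1+\vartheta})$-close in
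$C^1$ to those of the parallelogram with vertices $0,\eta,\eta+\xi,\xi$. On $\Gamma$, the form
$\omega-\omega_z$ differs from its linear part by $O(r^2)$, and the integral of the linear part around the
parallelogram is $d\omega_z(\eta,\xi)$. So $-\Delta=d\omega_z(\eta,\xi)+O(r^{2+\vartheta})$.
\end{pf}

\subsection{Linearization}

Let $z,\varphi^Tz\in P$, and put $z_i=\varphi^iz$, $\lambda=\lambda_T(z)$ and $\chi'=\chi-2\ep$. For
$0\le i\le j\le T$, let $\Lambda_{ij}=d\varphi^{i-j}:E^u(z_j)\to E^u(z_i)$. Then
$\|\Lambda_{0T}\|=\lambda$, and the adjoint $\Lambda_{ij}^*$ is $d\varphi^{j-i}:E^s(z_i)\to E^s(z_j)$. For
small $\xi\in E^s(z_0)$ and $\eta\in E^u(z_T)$, define $\xi_k$ and $\eta_k$ by
\[
e^s_{z_k}(\xi_k)=\varphi^k\big(e^s_{z_0}(\xi)\big),\qquad
e^u_{z_k}(\eta_k)=\varphi^{k-T}\big(e^u_{z_T}(\eta)\big),\qquad 0\le k\le T .
\]

\begin{stmt}{Lemma 7.2}
There is $r_1>0$, independent of $z$ and $T$, such that if $\xi,\xi'\in E^s(z_0)$ and
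$\eta,\eta'\in E^u(z_T)$ have norms at most $r_1$, then for $0\le k\le T$ we have
$\|\xi_k\|\le Ce^{-\chi'k}$, $\|\eta_k\|\le Ce^{-\chi'(T-k)}$ and
\[
\big|\la\xi'_k-\xi_k,\eta'_k-\eta_k\ra-\la\xi'-\xi,\Lambda_{0T}(\eta'-\eta)\ra\big|
\le\tfrac12\lambda\,\|\xi'-\xi\|\,\|\eta'-\eta\| .
\]
\end{stmt}

\begin{pf}
We begin with two linear estimates:
\begin{align}
\|\Lambda_{ij}\|&\le C_3\,e^{2\ep\min\{i,T-j\}}e^{-\chi'(j-i)},\label{eq:L1}\\
\|\Lambda_{ij}\|&\le C_3\,\lambda\,e^{(\chi+3\ep)d},\qquad\text{where }d=i+(T-j).\label{eq:L2}
\end{align}
Both ends of the orbit segment lie in $P$, so $R(z_k)\le Ce^{\ep\min\{k,T-k\}}$. By (\ref{eq:reg}),
\begin{equation}\label{eq:low}
\|\Lambda_{ij}|_{E_l}\|\le R(z_i)e^{-(\chi_l-\ep)(j-i)},\qquad \lambda\ge c\,e^{-(\chi+\ep)T}.
\end{equation}
Projecting onto the spaces $E_l(z_j)$ costs a factor $CR(z_j)$, and (\ref{eq:L1}) follows. For
(\ref{eq:L2}), note that $R(z_i),R(z_j)\le Ce^{\ep d}$. On $E_1$ we write
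$\Lambda_{ij}=d\varphi^i\circ\Lambda_{0T}\circ d\varphi^{T-j}$ and use (\ref{eq:reg}). On $E_l$ with
$l\ge2$ we use $\chi_l-\ep\ge\chi+\ep$ and (\ref{eq:low}). This gives, respectively,
\[
\|\Lambda_{ij}|_{E_1}\|\le R(z_0)R(z_j)\,\lambda\,e^{(\chi+\ep)d},\qquad
\|\Lambda_{ij}|_{E_l}\|\le R(z_i)e^{-(\chi+\ep)(T-d)}\le CR(z_i)\,\lambda\,e^{(\chi+\ep)d}.
\]
Both are at most $C\lambda e^{(\chi+2\ep)d}$, and (\ref{eq:L2}) follows after projecting.

Now put $\dot\xi_k=\xi'_k-\xi_k$, $X_0=\dot\xi_0$, and $X_i=\dot\xi_i-d\varphi\,\dot\xi_{i-1}$ for
$i\ge1$. In our charts $\varphi$ is uniformly $C^2$, so
\[
\dot\xi_k=\sum_{i=0}^k\Lambda_{ik}^*X_i,\qquad
\|X_i\|\le C\big(\|\xi_{i-1}\|+\|\xi'_{i-1}\|\big)\|\dot\xi_{i-1}\|\quad(i\ge1).
\]
We show by induction that $\|\dot\xi_k\|\le2C_3e^{-\chi'k}\|\dot\xi_0\|$ for all pairs $\xi,\xi'$ of norm
at most $r_1$. Suppose this holds for all indices less than $k$. Applying it to the pairs $(\xi,\xi')$,
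$(0,\xi)$ and $(0,\xi')$, we get
\begin{equation}\label{eq:X}
\|X_i\|\le Cr_1e^{-2\chi'i}\|\dot\xi_0\|,\qquad 1\le i\le k .
\end{equation}
Then (\ref{eq:L1}) gives
$\|\dot\xi_k\|\le C_3e^{-\chi'k}\|\dot\xi_0\|\big(1+Cr_1\sum_{i\ge1}e^{-(\chi'-2\ep)i}\big)$, which closes
the induction if $r_1$ is small.

The same argument applies backwards from time $T$ to $\dot\eta_k=\eta'_k-\eta_k$. It gives
$\|\dot\eta_k\|\le2C_3e^{-\chi'(T-k)}\|\dot\eta_T\|$ and
\[
\dot\eta_k=\sum_{j=k}^T\Lambda_{kj}Y_j,\qquad Y_T=\dot\eta_T,\qquad
\|Y_j\|\le Cr_1e^{-2\chi'(T-j)}\|\dot\eta_T\|\quad(j<T).
\]
Therefore $\la\dot\xi_k,\dot\eta_k\ra=\sum_{i\le k\le j}\la X_i,\Lambda_{ij}Y_j\ra$. The term with
$(i,j)=(0,T)$ is $\la\dot\xi_0,\Lambda_{0T}\dot\eta_T\ra$. By (\ref{eq:L2}), (\ref{eq:X}) and the bound on
$Y_j$, the other terms contribute at most
\[
Cr_1\,\lambda\,\|\dot\xi_0\|\,\|\dot\eta_T\|\sum_{d\ge1}(d+1)e^{-(\chi-7\ep)d}.
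\]
The series converges by (\ref{eq:ep}), and it remains to take $r_1$ small.
\end{pf}

\subsection{Proof of Lemma 4.1}

After a shift we may assume that $w$ starts at position $0$. Then $\bx=(x^0,y^0)$ with $y^0\in[w]$, and
$n(t)=n_0$. For a past $x$ and a future $y\in[w]$, define $\xi(x)\in E^s(z_0)$ and $\eta(y)\in E^u(z_T)$ by
\[
e^s_{z_0}(\xi(x))=\phi_t\,\pi(x,y^0),\qquad
e^u_{z_T}(\eta(y))=\phi_{t+T+\Phi_{x^0}(y^0,y)}\,\pi(x^0,y).
\]
Thus $\xi(x^0)=0$ and $\eta(y^0)=0$. As $x$ runs over the pasts ending with a given word $u$, the first
point runs over a stable leaf moved forward through $n_0+|u|$ rectangles. By (\ref{eq:coc}), as $y$ runs
over $[wv]$, the second point runs over an unstable leaf moved backward through $n_0+|v|$ rectangles. In
each case the time of the motion is a sum of that many return times, up to a bounded error. By
hyperbolicity, $\xi(x)$ and $\eta(y)$ are well defined for large $n_0$, and
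\begin{equation}\label{eq:hol}
\|\xi(x')-\xi(x)\|\le Ce^{-c(n_0+|u|)},\qquad \|\eta(y')-\eta(y)\|\le Ce^{-c(n_0+|v|)}
\end{equation}
whenever $x,x'$ end with $u$ and $y,y'\in[wv]$. Fix $n_0$ so large that all $\xi(x)$ and $\eta(y)$ have
norms at most $r_1$. For empty $u$ and $v$, the times of motion are now bounded. By (M2), the ranges of
$\xi(\cdot)$ and $\eta(\cdot)$ therefore contain closed balls of some radius $r_2>0$ that does not depend
on $\bx$, $t$ or $T$.

Let $k=\lfloor T/2\rfloor$. Apply Lemma 7.1 at $z_k$ to the vectors $\xi(x)_k$, $\eta(y)_k$ and the points
\[
z'=\phi_{t+k+\Phi_x(y^0,y)}\,\pi(x,y),\qquad z''=\phi_{t+k+\Phi_{x^0}(y^0,y)}\,\pi(x,y).
\]
All sides of this loop are $O(e^{-cT})$, so the lemma applies when $T_0$ is large. By Lemma 7.2 we may
take $r=Ce^{-\chi'T/2}$. By (\ref{eq:ep}) we have $\chi'(1+\vartheta/2)\ge\chi+2\ep$, so
$r^{2+\vartheta}\le C\lambda e^{-\ep T}$ by (\ref{eq:low}). Thus
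\[
\Delta(x^0,x;y^0,y)=\la\xi(x)_k,\eta(y)_k\ra+O(\lambda e^{-\ep T}).
\]
By additivity, $\Delta(x,x';y,y')$ is the mixed difference of the left side in $x$ and $y$. Put
$\dot\xi=\xi(x')-\xi(x)$ and $\dot\eta=\eta(y')-\eta(y)$. Lemma 7.2 now gives, for all pasts $x,x'$ and
all $y,y'\in[w]$,
\begin{equation}\label{eq:bil}
\big|\Delta(x,x';y,y')-\la\dot\xi,\Lambda_{0T}\dot\eta\ra\big|
\le\tfrac12\lambda\,\|\dot\xi\|\,\|\dot\eta\|+C\lambda e^{-\ep T}.
\end{equation}

The differences $\dot\xi$ and $\dot\eta$ can be arbitrary vectors of length $r_2$. Choose them so that
$\la\dot\xi,\Lambda_{0T}\dot\eta\ra=\lambda r_2^2$. Then (\ref{eq:bil}) gives $D(w)\ge\lambda r_2^2/4$ when
$T_0$ is large. This is the first assertion.

For the second, let $d=|u|+|v|$. Since $\Delta(x,x';uy,uy')=\Delta(xu,x'u;y,y')$, the estimates
(\ref{eq:hol}) and (\ref{eq:bil}) give
\[
D(uwv)\le C\lambda\,(e^{-cd}+e^{-\ep T}).
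\]
Since $\tau$ is H\"older, we also have $D(uwv)\le Ce^{-cd}\le C\lambda\,G^Te^{-cd}$. Use the latter bound
if $G^T\le e^{cd/2}$. Otherwise $T\ge cd/(2\log G)$, and we use the former. In both cases
$D(uwv)\le C\lambda\,\theta_0^d$ for a constant $\theta_0<1$. \hfill\rule{6pt}{6pt}

\end{document}
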